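\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\V}{\mathcal V}
\newcommand{\VC}{\mathcal{VC}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\Sets}{\mathcal{S}ets}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title[Enriched Categories]{An Existence Criterion for the Model Category Structure on Enriched Categories}
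\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\V$ be a monoidal model category, not assumed symmetric or cofibrantly generated, such that the $\V$-categories with any fixed set of objects form a model category. We give a necessary and sufficient condition for the Dwyer--Kan model structure on all small $\V$-categories to exist. The condition holds whenever $\V$ is right proper or accessible, but we show that it can fail. We also identify the fibrations between fibrant objects, and we prove that Bergner's model structure on simplicial categories is neither simplicial nor monoidal.
\end{abstract}

\maketitle

\section{Introduction}

Dwyer and Kan \cite{dk} made the simplicial categories with a fixed set of objects into a model category. Bergner \cite{bergner} allowed the objects to vary, and obtained a right proper model structure on the category $\SC$ of all small simplicial categories. In this paper we determine when the same passage from fixed to varying objects is possible over an arbitrary monoidal model category $\V$.

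Many sufficient conditions are known. Tabuada \cite{tabuada} treated chain complexes. Lurie \cite[A.3.2.4]{lurie} treated combinatorial $\V$ in which all objects are cofibrant and weak equivalences are closed under filtered colimits, and Stanculescu \cite{stan} treated a class of simplicial $\V$. The two strongest results are the following. Berger and Moerdijk \cite{bm} assume that $\V$ is compactly generated and right proper, with cofibrant unit, a generating set of intervals, and transferred model structures on algebras over nonsymmetric operads. Muro \cite{muro} assumes that $\V$ is combinatorial and satisfies the monoid axiom. Both require $\V$ to be symmetric and cofibrantly generated, and the nonsymmetric case was recently raised by Strong \cite{strong}. Muro also left open whether the fibrant objects of his model structure are exactly the categories with fibrant hom objects.

By a \emph{monoidal model category} we mean a locally small model category $\V$, with all small limits and colimits, together with a biclosed monoidal structure satisfying the pushout-product and unit axioms \cite[4.2.6]{hovey}. Factorizations need not be functorial, and the unit $I$ need not be cofibrant. We put $\pi_0X=\Ho(\V)(I,X)$. Let $\VC$ be the category of small $\V$-categories, and let $\VC_\cO$ be the category of those with object set $\cO$ and the functors which are the identity on objects. Applying $\pi_0$ to the hom objects of a $\V$-category $\C$ gives an ordinary category $\pi_0\C$. A property holds \emph{locally} if it holds on all hom objects.

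We consider the following classes of maps $F:\C\to\D$ in $\VC$.
\begin{enumerate}
\item The \emph{DK-equivalences} are the maps such that
\begin{itemize}
\item (W1) $F$ is a local weak equivalence, and
\item (W2) $\pi_0F$ is an equivalence of categories.
\end{itemize}
\item The \emph{naive fibrations} are the maps such that
\begin{itemize}
\item (F1) $F$ is a local fibration, and
\item (F2) for each object $c$ of $\C$, every isomorphism $Fc\to d$ in $\pi_0\D$ is the image of an isomorphism in $\pi_0\C$ with source $c$.
\end{itemize}
\item The \emph{acyclic fibrations} are the local acyclic fibrations which are surjective on objects. Equivalently, they are the maps lying in both of the previous classes.
\item The \emph{cofibrations} are the maps with the left lifting property against the acyclic fibrations. A cofibration is \emph{acyclic} if it is a DK-equivalence.
\item The \emph{fibrations} are the maps with the right lifting property against the acyclic cofibrations.
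\end{enumerate}
If the DK-equivalences, cofibrations and fibrations form a model structure, we call it the \emph{Dwyer--Kan model structure}. We say that $\V$ is \emph{admissible} if each $\VC_\cO$ has a model structure with weak equivalences given by W1 and fibrations given by F1.

Our criterion concerns the ways of adding one object. Let $\M$ be a $\V$-category with a single object $0$, let $F:\M\to\D$ be a functor, and let $d$ be an object of $\D$. An \emph{extension of $F$ to $d$} is a factorization $\M\to\E\to\D$ of $F$ in which $\E$ has objects $0$ and $1$, the first map is a DK-equivalence fixing $0$, and the second sends $1$ to $d$. A morphism of extensions is a map in $\VC_{\{0,1\}}$ under $\M$ and over $\D$. Two extensions are \emph{equivalent} if a finite zigzag of morphisms joins them. The condition is:
\begin{itemize}
\item (S) For all $F$ and $d$, there is a set of extensions of $F$ to $d$ which meets every equivalence class.
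\end{itemize}
Finally, a functor $\V\to\Sets$ is \emph{small} if it is a small colimit of representable functors. Our main result is as follows.

\begin{theorem}\label{Main}
Let $\V$ be an admissible monoidal model category.
\begin{enumerate}
\item The Dwyer--Kan model structure on $\VC$ exists if and only if S holds.
\item Condition S holds if $\V$ is right proper, and it holds if $\pi_0:\V\to\Sets$ is small.
\item A map with locally fibrant target is a fibration if and only if it satisfies F1 and F2. In particular, the fibrant objects are the locally fibrant $\V$-categories.
\item If $\V$ is right proper, then F1 and F2 characterize all the fibrations, and $\VC$ is right proper.
\end{enumerate}
\end{theorem}

Part (3) answers Muro's question. A description of this kind was known under additional hypotheses \cite{bergner,lurie,stan,lawson,strong}.

A model category is \emph{accessible} if it is locally presentable and its factorizations can be given by accessible functors \cite{gkr}. Every combinatorial model category is accessible. For such categories the answer is especially simple.

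\begin{cor}\label{Acc}
Let $\V$ be an accessible monoidal model category. The Dwyer--Kan model structure on $\VC$ exists if and only if $\V$ is admissible. In that case it is combinatorial whenever $\V$ is.
\end{cor}

The hypotheses of \cite{bm} and \cite{muro} imply admissibility, so both existence theorems are special cases. Admissibility is usually deduced from the monoid axiom \cite{ss,ss2}, whose nonsymmetric form is given in \cite{muroop}, or from the path object argument. For example, the latter applies to chain complexes of abelian groups with the chain homotopy equivalences, which form an accessible model category that is not cofibrantly generated \cite{bmr}. Part (2) also applies to right proper topological examples with noncofibrant unit, which lie outside both \cite{bm} and \cite{muro}.

One would like admissibility alone to suffice for every $\V$. It does not.

\begin{theorem}\label{Counter}
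There is an admissible closed symmetric monoidal model category $\V$, in which every object is cofibrant and the monoid axiom holds, such that the Dwyer--Kan model structure on $\VC$ does not exist.
\end{theorem}

We do not know whether S can fail for a cofibrantly generated $\V$, and we prove the necessity of admissibility only for accessible $\V$.

Bergner asked whether her model structure can be made simplicial \cite[\S1]{bergner}, and Pavlov and Scholbach \cite{ps} asked for monoidal model structures on enriched categories. Her theorem cannot be strengthened in either of these ways.

\begin{theorem}\label{NotSimp}
No simplicial enrichment makes Bergner's model structure on $\SC$ a simplicial model category, and no biclosed monoidal structure makes it a monoidal model category.
\end{theorem}

The proofs in \cite{bm} and \cite{muro} rest on a long analysis of the endomorphism monoids of all cofibrant categories with two objects. We instead compute the endomorphism monoid of just one, the free category on a map with a left and a right homotopy inverse. Its cubical version was used by Lawson \cite{lawson}, who proved it contractible by comparison with simplicial categories. We need a direct argument, because our unit may not be cofibrant.

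In section 2 we describe the acyclic cofibrations by a lifting property, assuming one technical lemma. In section 3 we prove Theorem \ref{Main} and Corollary \ref{Acc}. Section 4 contains the proofs of Theorems \ref{Counter} and \ref{NotSimp}, and section 5 contains the proof of the technical lemma.

\section{The Acyclic Cofibrations}

From now on $\V$ is admissible unless we say otherwise. The goal of this section is to show that the acyclic cofibrations are detected by the naive fibrations with locally fibrant target.

We begin with notation and some standard facts. Composition is written $\C(b,c)\otimes\C(a,b)\to\C(a,c)$. For maps $g:L\to\C(b,c)$ and $f:K\to\C(a,b)$, their product is $g\cdot f:L\otimes K\to\C(a,c)$. The right adjoint of $K\otimes-$ is $[K,-]$. We regard a set as the $\V$-category with these objects and only identity morphisms, and a monoid as a $\V$-category with one object. A function $u:\cO\to\Ob\C$ determines a category $u^*\C$ in $\VC_\cO$ with hom objects $\C(ua,ub)$. When $\cO=\{0,1\}$ we denote it by $\C\langle u0,u1\rangle$.

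The category $\VC$ is complete and cocomplete \cite{kl}. Let $UK$ be the category with objects $0,1$ freely generated by a map $K\to UK(0,1)$. \emph{Attaching a cell along} $K\to L$ means forming a pushout of $UK\to UL$. A functor is a DK-equivalence exactly when it induces an equivalence of $\Ho(\V)$-enriched categories. Hence DK-equivalences are closed under retracts and satisfy the two out of three and two out of six properties.

A functor $\A\to\B$ is a cofibration exactly when it is injective on objects and the induced map $\A\amalg(\Ob\B\setminus\Ob\A)\to\B$ is a cofibration in $\VC_{\Ob\B}$. Indeed, injectivity follows by lifting against categories all of whose hom objects are terminal, and any other lifting problem can be pulled back to $\VC_{\Ob\B}$ once the objects have been lifted. In the same way, an acyclic cofibration of $\VC_\cO$ lifts against all local fibrations in $\VC$.

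Any functor $F:\C\to\D$ has two useful factorizations. Let $u:\Ob\C\amalg\Ob\D\to\Ob\D$ be the evident map. Factoring $\C\amalg\Ob\D\to u^*\D$ with fixed objects, we write $F$ as a cofibration followed by an acyclic fibration. Factoring $\C\to F^*\D$, we write $F$ as an acyclic cofibration of $\VC_{\Ob\C}$ followed by a local fibration. We call the second one a \emph{local factorization}.

The next lemma is a variant of \cite[2.6]{bergner}.

\begin{lemma}\label{Lift}
Consider a lifting problem between a cofibration $i:\A\to\B$ and a local fibration $p:\C\to\D$. Suppose that $i$ and $p$ factor as $\A\to\B'\to\B$ and $\C\to\C'\to\D$, where $\B'\to\B$ and $\C\to\C'$ are local weak equivalences which are bijective on objects. If there is a functor $\B'\to\C'$ under $\A$ and over $\D$, then the problem has a solution.
\end{lemma}

\begin{proof}
The given functor determines a function $u:\cO=\Ob\B\to\Ob\C$. Work in the model category of objects of $\VC_\cO$ under $\A\amalg(\cO\setminus\Ob\A)$ and over $(pu)^*\D$. There $\B$ is cofibrant and $u^*\C$ is fibrant. The zigzag $\B\leftarrow\B'\to u^*\C'\leftarrow u^*\C$ defines a morphism in the homotopy category, and any representative $\B\to u^*\C$ gives a solution.
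\end{proof}

If $K\to I$ is a weak equivalence, then a map $f:K\to\C(a,b)$ represents a morphism of $\pi_0\C$.

\begin{lemma}\label{Inv}
Suppose that $K$ is cofibrant and $\C$ is locally fibrant. Then $f$ represents an isomorphism if and only if the map $\C(z,a)\to[K,\C(z,b)]$ adjoint to composition with $f$ is a weak equivalence for every $z$.
\end{lemma}

\begin{proof}
By the unit axiom, $\C(z,b)\to[K,\C(z,b)]$ is a weak equivalence \cite[4.2.7]{hovey}. Under this identification, the map in question is composition with the class of $f$ in $\Ho(\V)$. It is invertible if that class is. The converse follows by applying $\pi_0$ and the Yoneda lemma.
\end{proof}

We now define our interval. Fix a weak equivalence $q:Q\to I$ with $Q$ cofibrant. The map $q\otimes q:Q\otimes Q\to I$ is also a weak equivalence, by the unit axiom. Factor $(1,q\otimes q)$ as a cofibration
\[ k=(k_0,k_1):I\amalg(Q\otimes Q)\to Z \]
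followed by a weak equivalence $Z\to I$. Then $k_0$ is an acyclic cofibration, and $k_1=k_0(q\otimes q)$ in $\Ho(\V)$. Let $\cH$ be the $\V$-category with objects $0,1$, generators
\[ f:Q\to\cH(0,1),\quad l,r:Q\to\cH(1,0),\quad \alpha:Z\to\cH(0,0),\quad \beta:Z\to\cH(1,1), \]
and relations
\[ \alpha k=(1_0,\,l\cdot f),\qquad \beta k=(1_1,\,f\cdot r). \]
It is built by attaching three cells along $\emptyset\to Q$ and two along $k$, so $\{0\}\to\cH$ is a cofibration. The class of $f$ has a left and a right inverse, so it is an isomorphism in $\pi_0\cH$.

\begin{prop}\label{Fact}
Every functor $F:\C\to\D$ with $\D$ locally fibrant factors as an acyclic cofibration followed by a naive fibration.
\end{prop}

The proof depends on the following lemma, which is established in section 5.

\begin{lemma}\label{Tech}
Every pushout of a coproduct of copies of $\{0\}\to\cH$ is an acyclic cofibration.
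\end{lemma}

\begin{proof}[Proof of Proposition \ref{Fact}]
We first show that each isomorphism $e:a\to b$ in $\pi_0\D$ is the image of the class of $f$ under a functor $\cH\to\D$. Represent $e$ by $f:Q\to\D(a,b)$ and $e^{-1}$ by $l=r:Q\to\D(b,a)$. Extend $1_a$ along $k_0$ to a map $\alpha':Z\to\D(a,a)$. The maps $\alpha'k_1$ and $l\cdot f$ both represent the identity, so they are right homotopic. Thus $\alpha'k$ is right homotopic to $(1_a,l\cdot f)$, by a homotopy which is constant on $I$. Extending this homotopy along $k$ yields $\alpha$. We find $\beta$ in the same way.

Now attach a copy of $\cH$ to $\C$ at $c$, for each object $c$ and each isomorphism $e:Fc\to d$ in $\pi_0\D$. Map this copy to $\D$ as above, and take a local factorization. We get $\C\to\C'\xrightarrow{p}\D$, where the first map is an acyclic cofibration by Lemma \ref{Tech} and $p$ satisfies F1.

To check F2, let $e:pz\to d$ be an isomorphism. Choose an isomorphism $u:c\to z$ in $\pi_0\C'$ with $c$ in $\C$. The copy of $\cH$ indexed by $e\circ pu$ provides an isomorphism $v$ with source $c$ and $pv=e\circ pu$. Then $vu^{-1}$ lifts $e$.
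\end{proof}

\begin{prop}\label{ACofs}
A cofibration is acyclic if and only if it has the left lifting property against all naive fibrations with locally fibrant target. Consequently, acyclic cofibrations are closed under coproducts and pushouts.
\end{prop}

We need one more lemma.

\begin{lemma}\label{Pull}
Let $p:\C\to\D$ be a naive fibration and $v:\B\to\D$ a functor, with $\B$ and $\D$ locally fibrant. Then the projection $\cP=\B\times_\D\C\to\B$ is a naive fibration.
\end{lemma}

\begin{proof}
Condition F1 is clear, and so $\cP$ is locally fibrant. Let $(b,c)$ be an object of $\cP$, and let $g:Q\to\B(b,b')$ represent an isomorphism. By F2 there are an object $c'$ over $vb'$ and a map $h:Q\to\C(c,c')$ which represents an isomorphism, with $ph$ homotopic to $vg$. By homotopy lifting we may assume that $ph=vg$.

For any object $z$, composition with $(g,h)$ gives a map
\[ \cP(z,(b,c))\to[Q,\cP(z,(b',c'))]. \]
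Both sides are pullbacks of diagrams of fibrant objects in which one leg is a fibration. By Lemma \ref{Inv}, the three maps between these diagrams are weak equivalences, so the displayed map is one too. By Lemma \ref{Inv} again, $(g,h)$ represents an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ACofs}]
Consider a lifting problem between an acyclic cofibration $\A\to\B$ and a naive fibration $\C\to\D$ with $\D$ locally fibrant. Take a local factorization $\B\to\B'\to\D$, and put $\cP=\B'\times_\D\C$. By Proposition \ref{Fact}, the map $\A\to\cP$ factors as a DK-equivalence $\A\to\E$ followed by a naive fibration. The composite $\E\to\cP\to\B'$ is a naive fibration by Lemma \ref{Pull}, and it is a DK-equivalence by the two out of three property. It is therefore an acyclic fibration, and $\B\to\B'$ lifts to $\E$ under $\A$. The composite $\B\to\E\to\cP\to\C$ solves the problem.

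Conversely, suppose that $\A\to\B$ has the lifting property. Let $\B\to\B'$ be a fibrant replacement with fixed objects, and factor $\A\to\B'$ as $\A\to\E\to\B'$ by Proposition \ref{Fact}. There is a lift $\B\to\E$. In the sequence $\A\to\B\to\E\to\B'$, both composites of two consecutive maps are DK-equivalences. Hence so is $\A\to\B$, by the two out of six property.
\end{proof}

\section{The Model Category Structure}

We have already seen that every map factors as a cofibration followed by an acyclic fibration. By the retract argument, the acyclic fibrations are then exactly the fibrations which are DK-equivalences. So the Dwyer--Kan model structure exists if and only if every map factors as an acyclic cofibration followed by a fibration. We now relate this factorization to condition S.

The extensions of $F:\M\to\D$ to $d$ are objects of the model category
\[ (\M\amalg\{1\})\downarrow\VC_{\{0,1\}}\downarrow\D\langle F0,d\rangle. \]
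They form a full subcategory which is closed under weak equivalence, and each morphism between them is a weak equivalence. An extension $\E$ is cofibrant when $\M\to\E$ is a cofibration, and fibrant when $\E\to\D$ is a local fibration. Each equivalence class contains extensions of both kinds, and a cofibrant extension maps to every fibrant extension equivalent to it.

\begin{prop}\label{Iff}
The Dwyer--Kan model structure exists if and only if S holds. Moreover, it suffices to verify S when $F$ is a local fibration.
\end{prop}

The main step is a way to recognize fibrations.

\begin{lemma}\label{Recog}
Let $p:\C\to\D$ be a local fibration. Let $\M_s\to\C$ be a family of local weak equivalences from categories with one object, such that the images $c_s$ of these objects meet every isomorphism class of $\pi_0\C$. Suppose that, for all $s$ and $d$, every extension of $\M_s\to\D$ to $d$ is equivalent to one of the form $\C\langle c_s,c'\rangle$. Then $p$ is a fibration.
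\end{lemma}

\begin{proof}
Acyclic cofibrations are closed under pushouts, so it suffices to show that every acyclic cofibration $\C\to\B$ over $\D$ has a retraction over $\D$. Using a local factorization, we may assume that $\B\to\D$ is a local fibration.

For each object $b$ of $\B$ outside $\C$, choose $s$ with $c_s\cong b$ in $\pi_0\B$. Then $\B\langle c_s,b\rangle$ is a fibrant extension of $\M_s\to\D$, and it is equivalent to a fibrant extension $\C\langle c_s,c'\rangle$. Let $\E_b$ be a cofibrant extension in the same class. It maps to both of them.

Form $\B'$ by attaching all the $\E_b$ to $\C$ along the maps $\M_s\to\E_b$. By Proposition \ref{ACofs}, $\C\to\B'$ is an acyclic cofibration. The induced map $\B'\to\B$ is therefore a DK-equivalence, and it is bijective on objects. The maps $\E_b\to\C\langle c_s,c'\rangle$ give a retraction $\B'\to\C$ over $\D$. Lemma \ref{Lift} now gives a retraction $\B\to\C$ over $\D$.
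\end{proof}

\begin{proof}[Proof of Proposition \ref{Iff}]
Assume S for local fibrations. To factor a map $\C\to\D$, we may first take a local factorization, and so assume that it is a local fibration. Let $\M_c$ be the full subcategory of $\C$ on the object $c$. For each $c$ and $d$, choose a set of cofibrant extensions of $\M_c\to\D$ to $d$ which meets every class. Attach all of them to $\C$, and take a local factorization again. We obtain $\C\to\C'\to\D$, where the first map is an acyclic cofibration by Proposition \ref{ACofs}. Each chosen extension maps to the extension $\C'\langle c,c'\rangle$, where $c'$ is its new object. Thus Lemma \ref{Recog} applies to the family $\M_c\to\C'$, and $\C'\to\D$ is a fibration.

Conversely, suppose that the model structure exists. Factor $F:\M\to\D$ as an acyclic cofibration $\M\to\C$ followed by a fibration, and let $c$ be the image of $0$. Every cofibrant extension $\E$ lifts to $\C$ under $\M$, and so it maps to an extension $\C\langle c,c'\rangle$. There is only a set of these.
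\end{proof}

We next consider the two sufficient conditions.

\begin{prop}\label{RP}
If $\V$ is right proper, then the Dwyer--Kan model structure exists and is right proper, and its fibrations are the naive fibrations.
\end{prop}

\begin{proof}
Given $F:\C\to\D$, let $\D\to\D'$ be a fibrant replacement with fixed objects. Suppose that $\C\to\E\to\D'$ is a factorization into a DK-equivalence and a naive fibration, and put $\E'=\E\times_{\D'}\D$. The map $\E'\to\E$ is bijective on objects, and it is a local weak equivalence because $\V$ is right proper. Thus $\C\to\E'$ is a DK-equivalence and $\E'\to\D$ is a naive fibration. The latter is also a fibration, being a pullback of $\E\to\D'$, which is a fibration by Proposition \ref{ACofs}.

Such an $\E$ exists by Proposition \ref{Fact}. Factoring $\C\to\E'$ as a cofibration followed by an acyclic fibration, we write $F$ as an acyclic cofibration followed by a map which is both a fibration and a naive fibration. Hence the model structure exists, and every fibration is naive by the retract argument.

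If $F$ is a naive fibration, we may instead obtain $\E$ from a local factorization of $\C\to\D'$. Then $\C\to\E'$ is bijective on objects. Since $\E'\to\D$ is a fibration, Lemma \ref{Lift} shows that $F$ is one.

Finally, let $p:\C\to\D$ be a fibration and $v:\B\to\D$ a DK-equivalence. The map $\B\times_\D\C\to\C$ satisfies W1 because $\V$ is right proper. For an object $c$ of $\C$, choose an isomorphism $pc\cong vb$ and lift it to $c\cong c'$. Then $c'$ is the image of $(b,c')$, which proves W2.
\end{proof}

Call a category in $\VC_{\{0,1\}}$ an \emph{interval} if $0\cong1$ in its $\pi_0$. The next proof uses generating sets of intervals, as in \cite{bm} and \cite[\S4]{muro}. The maps $\theta$ below are Muro's.

\begin{prop}\label{Small}
If $\pi_0:\V\to\Sets$ is small, then the Dwyer--Kan model structure exists. Furthermore, there is a set $\Theta$ of acyclic cofibrations such that every local fibration with the right lifting property against $\Theta$ is a fibration.
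\end{prop}

\begin{proof}
Write $\pi_0=\colim_j\V(K_j,-)$, and let $\kappa_j\in\pi_0K_j$ be the class of the identity map. Given $u,v\in\pi_0A$, we claim that there is a set $R(u,v)$ of maps $A\to A'$ identifying $u$ with $v$, such that every map $A\to X$ identifying them factors through a member of $R(u,v)$. Represent $u$ and $v$ by maps $K_j\to A$ and $K_{j'}\to A$. An equality of their images in $\pi_0X$ is witnessed by a finite zigzag from $K_j$ to $K_{j'}$ in the indexing diagram, together with compatible maps from its terms to $X$. So we may take one $A'$ for each zigzag, namely the colimit of the zigzag together with the two maps to $A$.

Now choose indices $j,j'$ and maps
\[ I\amalg(K_{j'}\otimes K_j)\to A',\qquad I\amalg(K_j\otimes K_{j'})\to A'' \]
belonging to $R(1,\kappa_{j'}\otimes\kappa_j)$ and $R(1,\kappa_j\otimes\kappa_{j'})$, respectively. Let $\G$ be freely generated by maps $g:K_j\to\G(0,1)$ and $h:K_{j'}\to\G(1,0)$, an extension of $(1_0,h\cdot g)$ over $A'$, and an extension of $(1_1,g\cdot h)$ over $A''$. These $\G$ form a set of intervals, and every interval receives a map in $\VC_{\{0,1\}}$ from one of them.

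For each $\G$, let $\G_0$ be a cofibrant replacement of the monoid $\G(0,0)$. Factor $\G_0\amalg\{1\}\to\G$ in $\VC_{\{0,1\}}$ as a cofibration into $\widetilde\G$ followed by a weak equivalence. Then $\theta:\G_0\to\widetilde\G$ is an acyclic cofibration. Let $\Theta$ be the set of these maps.

Let $F:\M\to\D$ be a local fibration and $\E$ a fibrant extension of $F$ to $d$. Choose a map $\varphi:\widetilde\G\to\E$ in $\VC_{\{0,1\}}$. Among monoids over $\D(F0,F0)$, the map $\M\to\E(0,0)$ is a weak equivalence of fibrant objects and $\G_0$ is cofibrant. So $\varphi\theta$ is homotopic over $\D$ to a map which factors through $\M$. Extend the homotopy along the cofibration $\G_0\amalg\{1\}\to\widetilde\G$, in the model category of objects over $\D\langle F0,d\rangle$. We may thus assume that $\varphi\theta$ itself factors through $\M$, and we get a map
\[ \M\amalg_{\G_0}\widetilde\G\to\E. \]
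Its source is an extension by Proposition \ref{ACofs}. There is only a set of such pushouts over $\D$, so Proposition \ref{Iff} gives the model structure.

Finally, let $\C\to\D$ be a local fibration with the right lifting property against $\Theta$, and let $\M_c$ be the full subcategory on an object $c$. Each of the extensions $\M_c\amalg_{\G_0}\widetilde\G$ lifts to $\C$, and so maps to some $\C\langle c,c'\rangle$. By Lemma \ref{Recog}, $\C\to\D$ is a fibration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Parts (1), (2) and (4) follow from Propositions \ref{Iff}, \ref{RP} and \ref{Small}. For (3), a naive fibration with locally fibrant target is a fibration by Proposition \ref{ACofs}. A fibration with locally fibrant target is a retract of a naive fibration by Proposition \ref{Fact}, and so is naive. Every functor to the terminal $\V$-category satisfies F2, which gives the statement about fibrant objects.
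\end{proof}

\begin{proof}[Proof of Corollary \ref{Acc}]
Let $R$ be an accessible fibrant replacement functor on $\V$, and let $Q'$ be a cylinder object for $Q$. Then $\pi_0X$ is naturally the coequalizer of $\V(Q',RX)\rightrightarrows\V(Q,RX)$. Hence $\pi_0$ is accessible, and therefore small. If $\V$ is admissible, Proposition \ref{Small} gives the model structure.

Conversely, suppose that the model structure exists. The category $\VC_\cO$ is locally presentable, being finitarily monadic over $\V^{\cO\times\cO}$. By \cite[Corollary 2.7]{gkr}, it has the required model structure provided that every map with the left lifting property against its local fibrations is a local weak equivalence. Such a map lifts against all local fibrations in $\VC$. These include the fibrations, since $U$ takes acyclic cofibrations of $\V$ to acyclic cofibrations. So the map is a DK-equivalence, and $\V$ is admissible.

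If $\V$ is combinatorial, then $\VC$ is locally presentable \cite{kl}. Its cofibrations are generated by $\emptyset\to\{0\}$ and the images under $U$ of the generating cofibrations of $\V$. Its acyclic cofibrations are generated by $\Theta$ and the images under $U$ of the generating acyclic cofibrations.
\end{proof}

\section{Two Negative Results}

We begin with Theorem \ref{Counter}. The plan is to construct a conservative monoidal left adjoint which takes a proper class of nonisomorphic invertible objects to the unit, and then to turn it into a model category. The construction is a monoidal dual of the long monadic towers of MacDonald and Stone \cite{ms}.

Let $\cP$ be the category of pointed sets under smash product. A \emph{marked graph} is a pointed set $X$ with pointed maps $s,t:X\to X$ satisfying $ss=ts=s$ and $st=tt=t$, and with a degree function $X\setminus\{*\}\to\mathbb Z$. A morphism is a pointed map which commutes with $s$ and $t$ and preserves the degree of each element not sent to $*$. The \emph{vertices} are the elements fixed by $s$ and $t$. A marked graph is \emph{trivial} if every element is a vertex and all degrees are zero. Let $\overline X$ be the pointed set of components, that is, the quotient by $x\sim sx\sim tx$.

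We form smash products of marked graphs by letting $s$ and $t$ act diagonally and adding degrees. The functors $X\mapsto X$ and $X\mapsto\overline X$ to $\cP$ preserve colimits and smash products. For the second, this is because taking components of reflexive graphs preserves colimits and finite products.

A \emph{tower} is a sequence of marked graphs $X_\gamma$, indexed by the ordinals, with the following properties.
\begin{itemize}
\item The underlying pointed set of $X_{\gamma+1}$ is $\overline{X_\gamma}$.
\item At a limit ordinal, the underlying pointed set is the colimit of the earlier ones.
\item For some $\lambda$, all $X_\gamma$ with $\gamma\geq\lambda$ are trivial.
\end{itemize}
A tower is thus determined by a set of data. A morphism of towers is a sequence of morphisms of marked graphs compatible with the quotient maps. Let $\T$ be the category of towers, and $\T_\lambda$ the full subcategory of those which are trivial from $\lambda$ on.

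Colimits and smash products of towers are formed termwise, and they preserve each $\T_\lambda$. The functor $F:\T\to\cP$ given by $FX=X_0$ is faithful, strong monoidal and colimit-preserving. It is also conservative: if a morphism is bijective on $X_0$, then by induction it is an isomorphism on every $X_\gamma$.

Each $\T_\lambda$ is locally presentable. Indeed, marked graphs are the pullback over $\cP$ of pointed reflexive graphs and $\cP^{\mathbb Z}$. The category $\T_{\lambda+1}$ is the pullback over $\cP$ of $\T_\lambda$ and marked graphs, and at a limit ordinal $\T_\lambda$ is the inverse limit of the earlier categories. All these are bilimits along colimit-preserving functors, and such bilimits preserve local presentability \cite[3.15]{bird}.

\begin{lemma}\label{Towers}
The category $\T$ is complete and closed, and $F$ has a right adjoint.
\end{lemma}

\begin{proof}
We must represent functors $\Phi$ of the three forms
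\[ \lim\nolimits_i\T(-,B^i),\qquad \T(-\wedge A,B),\qquad \cP(F-,S). \]
Each takes colimits to limits. Choose $\lambda$ so that the given towers lie in $\T_\lambda$. The restriction of $\Phi$ to $\T_{\lambda+1}$ is representable, by local presentability. By Freyd's representability theorem, it now suffices to extend any $\xi\in\Phi(X)$ along a map $X\to X'$ with $X'$ in $\T_{\lambda+1}$.

In the first two cases $\xi$ is a family of maps $X\wedge A\to B^i$, where $A$ is the unit in the first case. In the third case we take this family to be empty. Regard $W=\prod_i\Map_*(A_\lambda,B^i_\lambda)$ as a trivial marked graph. For $\gamma\geq\lambda$, the terms of the family at $\gamma$ amount to a morphism of marked graphs $X_\gamma\to W$. These morphisms all have the same image $W'$.

For $x\neq*$ in $X_\lambda$ and $\gamma\leq\lambda$, let $X^x_\gamma\subseteq X_\gamma$ consist of the base point and the preimage of $x$. If $\gamma<\lambda$, this is a marked subgraph, whose set of components is $X^x_{\gamma+1}$. Put
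\[ X'_\gamma=X_\gamma\vee\bigvee_{(x,x')}X^x_\gamma\qquad(\gamma\leq\lambda), \]
where $(x,x')$ runs over the pairs of vertices of $X_\lambda$ which have the same image in $W'$ and satisfy $x\neq*$. For $\gamma=\lambda$ each new summand has one element $e\neq*$. We give it degree zero and set $se=x$ and $te=x'$. Then $\overline{X'_\lambda}=W'$, and we let $X'_\gamma$ be the trivial marked graph $W'$ for $\gamma>\lambda$.

The inclusions and the maps $X_\gamma\to W'$ define a morphism $X\to X'$. The folding maps $X'_\gamma\to X_\gamma$ are morphisms of marked graphs for $\gamma<\lambda$, and so is the composite $X'_\lambda\to X_\lambda\to W$. We therefore extend $\xi$ by composing with the folding maps for $\gamma\leq\lambda$, and by using $W'\subseteq W$ for $\gamma>\lambda$. In the first case the result is again a cone, since $F$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Counter}]
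Consider the sequence of conservative left adjoints
\[ \{\bot\}\longrightarrow\T\xrightarrow{\ F\ }\cP, \]
where $\bot$ goes to the zero tower. We call these three categories \emph{levels}, and let $\V$ be the Grothendieck construction of the sequence. Thus an object of $\V$ is an object of one of the levels. A map $X\to Y$ exists only when the level of $Y$ is at least that of $X$, and it is then a map to $Y$ from the image of $X$ in the level of $Y$. This category is locally small. Colimits are computed by moving a diagram to the highest level that occurs in it, and limits by moving it to the lowest level using the right adjoints. The initial object is $\bot$, and the terminal object is $*\in\cP$.

Put $\bot\otimes X=X\otimes\bot=\bot$. Tensor any other two objects by taking their smash product in the higher of their levels. This is a symmetric monoidal structure whose unit $I$ is the unit of $\T$. It is closed. The object $[\bot,B]$ is terminal. For $A\neq\bot$, the object $[A,B]$ is $\bot$ if the level of $A$ is higher than that of $B$, and otherwise it is the internal hom computed in the level of $B$.

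Let $L:\V\to\cP$ move each object to the top level. It is a strong monoidal left adjoint. Take the weak equivalences to be the maps inverted by $L$, the fibrations to be the maps within a single level, and the cofibrations to be all maps. By conservativity, $X\to Y$ is a weak equivalence exactly when the corresponding map in the level of $Y$ is an isomorphism. So the weak equivalences and fibrations form an orthogonal factorization system, and $\V$ is a model category. The pushout-product, unit and monoid axioms hold because $L$ preserves colimits and tensor products.

Given a map in $\VC_\cO$, factor it on each hom object as a weak equivalence followed by a fibration. Tensor products of weak equivalences are weak equivalences, so orthogonality gives the middle objects a unique compatible category structure. It also shows that the local lifts in a lifting problem form a functor. The local acyclic fibrations in $\VC_\cO$ are isomorphisms, so it follows that $\V$ is admissible.

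For each ordinal $\gamma$, let $X^\gamma$ be the tower whose terms all consist of two vertices, where the vertex other than $*$ has degree $1$ in the $\gamma$th term and degree $0$ in all others. These towers are invertible and pairwise nonisomorphic, and $LX^\gamma=LI$. Let $\D$ have one object, with the zero tower as its endomorphism object. The categories
\[ \E^\gamma(i,j)=(X^\gamma)^{\otimes(j-i)},\qquad i,j\in\{0,1\}, \]
are extensions of $\{0\}\to\D$, since applying $L$ makes $0$ and $1$ isomorphic. In any extension $\E$, the object $\E(0,1)$ maps to the zero tower and is weakly equivalent to $I$, so it is a tower. Weak equivalences between towers are isomorphisms. Hence the $\E^\gamma$ are pairwise inequivalent, and S fails. Theorem \ref{Main} completes the proof.
\end{proof}

We turn to Theorem \ref{NotSimp}. The idea of finding an obstruction in a cocategory comes from the work of Bourke and Gurski on Gray-categories \cite{bg}.

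Let $[n]$ be the category $0\to\cdots\to n$. Call a functor $T:\SC\to\SC$ \emph{good} if it preserves colimits and cofibrations and has a natural map $T\to\mathrm{id}$ which is a weak equivalence on cofibrant objects. Put $\A=T[0]$ and $\B=T[1]$. The maps between $[0]$ and $[1]$ induce $i_0,i_1:\A\to\B$ and $\epsilon:\B\to\A$. Call an object $a$ of $\A$ \emph{joined} if there is a $0$-simplex $h$ of $\B(i_0a,i_1a)$ such that $\epsilon h$ is an identity.

\begin{lemma}\label{Joined}
If $T$ is good, then $\A$ has exactly one joined object.
\end{lemma}

\begin{proof}
The map $[1]\to[2]=[1]\amalg_{[0]}[1]$ which picks out the composite induces $\delta:\B\to\B\amalg_\A\B$. Both
\[ \rho=(i_0\epsilon,\mathrm{id})\quad\text{and}\quad\rho'=(\mathrm{id},i_1\epsilon) \]
are left inverse to $\delta$. For an object $b$, the object $\delta b$ lies in one of the two copies of $\B$. Applying $\rho$ or $\rho'$ shows that $b$ is in the image of $i_0$ or $i_1$.

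A cofibrant simplicial category is a free category in each simplicial degree \cite[\S16.2]{riehl}. We call its generators \emph{atoms}. The map $(i_0,i_1):\A\amalg\A\to\B$ is a cofibration between cofibrant objects. Thus $\B$ is a retract, under $\A\amalg\A$, of a category obtained from $\A\amalg\A$ in each degree by freely adjoining objects and arrows. It follows that the atoms of $\A\amalg\A$ go to distinct atoms of $\B$. Call the other atoms of $\B$ \emph{new}. In each degree, $\B\amalg_\A\B$ is free on three copies of the atoms of $\A$ and two copies $g',g''$ of each new atom $g$.

Let $g$ be new. Since $\rho'\delta g=g$, the letter $g'$ occurs in the word $\delta g$. Now $\rho\delta g=g$ is a word with no letter from $i_0\A$, while $\rho g'=i_0\epsilon g$. Therefore $\epsilon g$ is an identity. Since $\epsilon$ takes the remaining atoms to atoms, a morphism of $\B$ goes to an identity under $\epsilon$ if and only if it is a word in new atoms.

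As $\B\to[1]$ is a DK-equivalence, some atom in degree zero goes from an object over $0$ to an object over $1$. It is new, so it has the form $i_0a\to i_1a$, and $a$ is joined.

Suppose that $a\neq a'$ are both joined, by $h$ and $h'$. Let $\phi:\Ob\A\to\mathbb Z$ be the indicator function of $a'$. In each degree, define a functor $\psi$ from $\B$ to the group $\mathbb Z$ by setting $\psi(i_1e)=\phi(y)-\phi(x)$ for each atom $e:x\to y$ of $\A$, and $\psi=0$ on all other atoms. The same formula then holds for every morphism $e$ of $\A$. Moreover, $\psi$ vanishes on $i_0\A$ and on every morphism which $\epsilon$ takes to an identity. These descriptions show that $\psi$ commutes with the simplicial operators, so it factors through $\pi_0\B$.

Since $\A\to[0]$ is a DK-equivalence, there is a morphism $e:a\to a'$ in degree zero. The morphisms $i_1(e)\,h$ and $h'\,i_0(e)$ are parallel, so they agree in $\pi_0\B\simeq[1]$. But $\psi$ takes them to $1$ and $0$, a contradiction.
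\end{proof}

\begin{proof}[Proof of Theorem \ref{NotSimp}]
If $\SC$ were simplicial, we would put $T_0=\mathrm{id}$ and $T=\Delta[1]\otimes-$. If it were monoidal, we would put $T_0=Q\otimes-$ and $T=Q'\otimes-$, where $Q$ is a cofibrant replacement of the unit and $Q'$ is a cylinder object for $Q$. In either case $T_0$ and $T$ are good, and there are two natural maps $T_0\to T$ which together give a cofibration $T_0[0]\amalg T_0[0]\to T[0]$. This map is injective on objects, and natural maps preserve joined objects. So $T[0]$ has two joined objects, contradicting Lemma \ref{Joined}.
\end{proof}

\section{Proof of Lemma \ref{Tech}}

Let $\C'$ be obtained from $\C$ by attaching a copy of $\cH$ at each member of a family of objects $c_\sigma$, and let $b_\sigma$ be the new objects. The map $\C\to\C'$ is a cofibration, and $b_\sigma\cong c_\sigma$ in $\pi_0\C'$. It therefore remains to show that $\C\to\C''$ is a local weak equivalence, where $\C''$ is the full subcategory of $\C'$ on the objects of $\C$. We first find a presentation of $\C''$.

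For $n\geq0$ put $Z_n=Q\otimes Z^{\otimes n}\otimes Q$. When $i+j=n-1$, applying $k_0$ or $k_1$ in the $(i+1)$st factor $Z$ gives \emph{faces}
\[ d^0_i:Z_{n-1}\to Z_n,\qquad d^1_i:Z_i\otimes Z_j\to Z_n. \]
Let $\M$ be the monoid with generators $\alpha:Z\to\M$ and $x_n,y_n:Z_n\to\M$ for $n\geq0$, subject to the relations
\begin{align}
\alpha k&=(1,y_0), \label{R1}\\
w_nd^0_i&=w_{n-1},\qquad w_nd^1_i=w_i\cdot x_j\qquad(w\in\{x,y\},\ i+j=n-1). \label{R2}
\end{align}

\begin{lemma}\label{Pres}
The category $\C''$ is obtained from $\C$ by a pushout along $\{0\}\to\M$ at each $c_\sigma$.
\end{lemma}

\begin{proof}
We use two constructions, both valid because $\otimes$ preserves colimits in each variable. First, suppose that generators $K\to\F(a,a')$ are freely adjoined to a category. The new hom objects are coproducts, over composable words, of tensor products in which the generators alternate with the old hom objects. Second, suppose that relations $K\rightrightarrows\F(a,a')$ are imposed on a category $\F$. The new hom object from $z$ to $z'$ is the coequalizer of
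\begin{equation}\label{Coeq}
\coprod\F(a',z')\otimes K\otimes\F(z,a)\rightrightarrows\F(z,z'),
\end{equation}
where the coproduct runs over the relations.

Let $\F$ be obtained from $\C$ by freely adjoining the objects $b_\sigma$ and, for each $\sigma$, the five generators of $\cH$. A word can enter $b_\sigma$ only through $f$, can remain there only through $\beta$, and can leave only through $l$ or $r$. So a word which begins and ends in $\C$ splits uniquely into hom objects of $\C$ and blocks
\[ \alpha,\qquad x_n=r\cdot\beta^n\cdot f,\qquad y_n=l\cdot\beta^n\cdot f. \]
The full subcategory $\F''$ of $\F$ on $\Ob\C$ is thus obtained from $\C$ by freely adjoining these generators at each $c_\sigma$.

Now consider \eqref{Coeq} for $z,z'$ in $\C$. The relation $\alpha k=(1,l\cdot f)$ lies in $\F''$, where it is \eqref{R1}. The relation $\beta k=(1,f\cdot r)$ lies at $b_\sigma$, and we have
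\[ \F(z,b_\sigma)=\coprod_{j\geq0}Z^{\otimes j}\otimes Q\otimes\F''(z,c_\sigma),\qquad
\F(b_\sigma,z')=\coprod_{l,r}\coprod_{i\geq0}\F''(c_\sigma,z')\otimes Q\otimes Z^{\otimes i}. \]
Its effect on $\F''$ is therefore to impose the relations obtained by multiplying it on the left by $l\cdot\beta^i$ or $r\cdot\beta^i$, and on the right by $\beta^j\cdot f$. These are exactly the relations \eqref{R2}.
\end{proof}

\begin{lemma}\label{Contr}
The map $\{0\}\to\M$ is an acyclic cofibration of monoids.
\end{lemma}

\begin{proof}
Let $\M_n$ be presented by $\alpha$, $y_0,\dots,y_n$ and $x_0,\dots,x_{n-1}$, with the relations that involve only these generators. Then $\M=\colim\M_n$. In $\M_0$ the generator $y_0=\alpha k_1$ is redundant, so $\M_0$ is obtained from $\{0\}$ by attaching a cell along the acyclic cofibration $k_0$. It remains to show that each $\M_n\to\M_{n+1}$ is an acyclic cofibration.

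Write $\square$ for the pushout-product, with $k^{\square0}=(\emptyset\to I)$. Let $\partial Z_m\to Z_m$ be the cofibration $Q\otimes k^{\square m}\otimes Q$. A map out of $\partial Z_m$ consists of maps on the $2m$ faces which agree on the faces of codimension two. The right sides of \eqref{R2} for $w_m$ agree in this sense once the relations of lower index hold. Indeed, if two of the factors $Z$ separate the others into blocks of lengths $a,b,c$, then both orders of restriction give
\[ w_{m-2},\qquad w_{a+b}\cdot x_c,\qquad w_a\cdot x_{b+c},\qquad w_a\cdot x_b\cdot x_c \]
for the choices $(k_0,k_0)$, $(k_0,k_1)$, $(k_1,k_0)$, $(k_1,k_1)$, respectively. Hence $\M_{n+1}$ is obtained from $\M_n$ by attaching $x_n$ along $\partial Z_n\to Z_n$ and then $y_{n+1}$ along $\partial Z_{n+1}\to Z_{n+1}$. In particular, $\M_n\to\M_{n+1}$ is a cofibration.

In any model category, a cofibration which lifts against all fibrations between fibrant objects is acyclic, by the argument that ends the proof of Proposition \ref{ACofs}. So let $p:X\to Y$ be a fibration between fibrant monoids, and suppose given compatible maps $\M_n\to X$ and $\M_{n+1}\to Y$. We must choose $x_n:Z_n\to X$ and $y_{n+1}:Z_{n+1}\to X$ which satisfy \eqref{R2} and lift the given maps $\bar x_n$ and $\bar y_{n+1}$ to $Y$.

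Let $\Lambda\to Z_{n+1}$ be the acyclic cofibration $(Q\otimes k_0)\,\square\,(k^{\square n}\otimes Q)$. The object $\Lambda$ is made of all the faces except $d^1_0$, and
\[ \partial Z_{n+1}=\Lambda\amalg_{Z_0\otimes\partial Z_n}(Z_0\otimes Z_n). \]
The relations prescribe maps $\partial x:\partial Z_n\to X$ and $\Lambda\to X$ in terms of $\M_n$ alone, and the second restricts to $y_0\cdot\partial x$ on $Z_0\otimes\partial Z_n$. The only further requirement is that $y_{n+1}d^1_0=y_0\cdot x_n$. Extend $\Lambda\to X$ to a lift $y':Z_{n+1}\to X$ of $\bar y_{n+1}$.

By \eqref{R1}, the map $y_0:Z_0=Q\otimes Q\to X$ represents the identity in $\pi_0X$. By Lemma \ref{Inv}, left multiplication by $y_0$ gives weak equivalences $X\to[Z_0,X]$ and $Y\to[Z_0,Y]$. Consider the right Quillen endofunctor of $\V/Y$ given by
\[ \Psi(W)=Y\times_{[Z_0,Y]}[Z_0,W]. \]
The projection $\Psi X\to[Z_0,X]$ is the pullback of a weak equivalence between fibrant objects along a fibration, so it is a weak equivalence. Hence the induced map $\mu:X\to\Psi X$ is a weak equivalence.

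The map $\bar x_n$ and the adjoint of $y'd^1_0$ define $u:Z_n\to\Psi X$, which restricts to $\mu\circ\partial x$ on $\partial Z_n$. Work in the model category of objects under $\partial Z_n$ and over $Y$. There $Z_n$ is cofibrant and $\mu$ is a weak equivalence between fibrant objects. So there is a map $x_n:Z_n\to X$ in this category with $u$ homotopic to $\mu x_n$.

Let $X\to X'\to X\times_YX$ be a path object over $Y$, with projections $e_0,e_1:X'\to X$. Then $\Psi X'$ is a path object for $\Psi X$, and we may realize the homotopy in it. Its adjoint is a homotopy $Z_0\otimes Z_n\to X'$ over $Y$ from $y'd^1_0$ to $y_0\cdot x_n$, constant on $Z_0\otimes\partial Z_n$. Together with the constant homotopy on $\Lambda$, it defines a map $\partial Z_{n+1}\to X'$. Since $e_0$ is an acyclic fibration, this map extends to $H:Z_{n+1}\to X'$ with $e_0H=y'$. Then $y_{n+1}=e_1H$ lifts $\bar y_{n+1}$ and has all the required faces.
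\end{proof}

\begin{proof}[Proof of Lemma \ref{Tech}]
By Lemma \ref{Contr}, the map $\{0\}\to\M$ lifts against all local fibrations. By Lemma \ref{Pres}, so does $\C\to\C''$. This map is therefore an acyclic cofibration in $\VC_{\Ob\C}$, and in particular a local weak equivalence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bmr} T. Barthel, J.P. May, and E. Riehl, Six model structures for DG-modules over DGAs, \emph{New York J. Math.} 20 (2014), 1077--1159.

\bibitem{bm} C. Berger and I. Moerdijk, On the homotopy theory of enriched categories, \emph{Q. J. Math.} 64 (2013), 805--846.

\bibitem{bergner} J.E. Bergner, A model category structure on the category of simplicial categories, \emph{Trans. Amer. Math. Soc.} 359 (2007), 2043--2058.

\bibitem{bird} G.J. Bird, \emph{Limits in 2-categories of locally-presented categories}, Ph.D. thesis, University of Sydney, 1984.

\bibitem{bg} J. Bourke and N. Gurski, A cocategorical obstruction to tensor products of Gray-categories, \emph{Theory Appl. Categ.} 30 (2015), 387--409.

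\bibitem{dk} W.G. Dwyer and D.M. Kan, Simplicial localizations of categories, \emph{J. Pure Appl. Algebra} 17 (1980), 267--284.

\bibitem{gkr} R. Garner, M. K\c{e}dziorek, and E. Riehl, Lifting accessible model structures, \emph{J. Topol.} 13 (2020), 59--76.

\bibitem{hovey} M. Hovey, \emph{Model Categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{kl} G.M. Kelly and S. Lack, $\V$-Cat is locally presentable or locally bounded if $\V$ is so, \emph{Theory Appl. Categ.} 8 (2001), 555--575.

\bibitem{lawson} T. Lawson, Localization of enriched categories and cubical sets, arXiv:1602.05313.

\bibitem{lurie} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{ms} J.L. MacDonald and A. Stone, The tower and regular decomposition, \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 23 (1982), 197--213.

\bibitem{muroop} F. Muro, Homotopy theory of nonsymmetric operads, \emph{Algebr. Geom. Topol.} 11 (2011), 1541--1599.

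\bibitem{muro} F. Muro, Dwyer--Kan homotopy theory of enriched categories, \emph{J. Topol.} 8 (2015), 377--413.

\bibitem{ps} D. Pavlov and J. Scholbach, Admissibility and rectification of colored symmetric operads, arXiv:1410.5675.

\bibitem{riehl} E. Riehl, \emph{Categorical Homotopy Theory}, Cambridge Univ. Press, 2014.

\bibitem{ss} S. Schwede and B. Shipley, Algebras and modules in monoidal model categories, \emph{Proc. London Math. Soc.} 80 (2000), 491--511.

\bibitem{ss2} S. Schwede and B. Shipley, Equivalences of monoidal model categories, \emph{Algebr. Geom. Topol.} 3 (2003), 287--334.

\bibitem{stan} A.E. Stanculescu, Constructing model categories with prescribed fibrant objects, arXiv:1208.6005.

\bibitem{strong} K. Strong, Change of enrichment for monoidal model categories, arXiv:2607.09612.

\bibitem{tabuada} G. Tabuada, Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories, \emph{C. R. Math. Acad. Sci. Paris} 340 (2005), 15--19.

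\end{thebibliography}

\end{document}
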